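\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Dim}{Dim}
\newcommand{\dimFS}[1]{\dim_{\textup{FS}}^{#1}}
\newcommand{\DimFS}[1]{\Dim_{\textup{FS}}^{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Pigeonhole Proof of the Multi-Head Finite-State Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Huang, Li, Lutz, and Lutz that, for
every $h\ge1$, finite-state gamblers with $h+1$ heads are strictly stronger than
those with $h$ heads, as measured by both predimension and strong predimension.
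We impose even parity on disjoint groups of $h+1$ widely spaced bits of a random
sequence. A gambler with $h+1$ heads predicts the last bit of each group. Over a
short stretch of time, a gambler with $h$ heads misses a member of each group it
bets on, so its bets are fair, and Markov's inequality bounds its winnings. The
proof needs no Kolmogorov complexity, no analysis of head speeds, and no
recursively defined sequence. With brief additions, it also recovers the
quantitative bounds for the original separating sequences and the hierarchy for
adaptive heads.
\end{abstract}

\section{Introduction}

This paper gives an elementary proof of the \emph{hierarchy theorem} for
multi-head finite-state gamblers. The theorem arose from the following line of
work.
\begin{enumerate}[(i)]
\item Dai, Lathrop, J.~Lutz, and Mayordomo~\cite{DLLM04} defined the
\emph{finite-state dimension} of a sequence by how fast a finite automaton can
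win money betting on it. Athreya, Hitchcock, J.~Lutz, and
Mayordomo~\cite{AHLM07} defined its dual, \emph{finite-state strong dimension}.
\item Becher, Carton, and Heiber~\cite{BCH18} constructed a normal sequence with
$S[2n]=S[n]$ for all $n$. One head cannot profit from this pattern, but two can.
\item Huang, Li, J.~Lutz, and N.~Lutz~\cite{HLLL} defined the $h$-head
predimensions $\dimFS{(h)}$ and $\DimFS{(h)}$. Their main theorem, a counterpart
of Yao and Rivest's hierarchy for language recognition~\cite{YR78}, provides for
each $h$ a sequence on which an $(h+1)$st head strictly lowers both quantities.
\item Cruz, Glashausser, Li, and N.~Lutz~\cite{CGLL} extended the theorem to
\emph{adaptive} gamblers, whose head movements may depend on the data.
\end{enumerate}

The proof in~\cite{HLLL} uses a sequence defined by a parity recursion over the
first $h+1$ primes. Its lower bound has four stages. It assigns a speed to each
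head and tunes a family of geometrically growing intervals so that the trailing
heads avoid one branch of the recursion. It inverts the recursion by induction
to recover the bits on that branch. It uses symmetry of information to obtain a
conditional Kolmogorov complexity bound. Finally, it converts that bound into a
bound on capital. The only other proof we know of, in~\cite{CGLL}, uses the same
sequences and follows the same Kolmogorov complexity argument.

Two changes remove most of this work.
\begin{enumerate}[(1)]
\item \emph{The parity constraints are disjoint.} Each bit takes part in at most
one constraint, so there is no recursion to track or invert.
\item \emph{The time intervals are short.} Near position $n$ we watch the gambler
for about $2\sqrt n$ steps, whereas the $h+1$ bits of a constraint are
$\Omega(n)$ apart. Wherever the heads happen to be, each can visit at most one of
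these bits. The pigeonhole principle therefore replaces the analysis of speeds.
\end{enumerate}
The unvisited bit makes the gambler's bet exactly fair, and a first-moment bound
finishes the proof.

Several ingredients come from earlier work. The idea of a parity of $h$
well-spaced earlier bits, and the plan of isolating what the heads can read
during an interval, are from~\cite{HLLL}. Overwriting position $n$ by a parity
of positions of the form $in/(h+1)$ is used in~\cite{CGLL} to separate adaptive
from oblivious gamblers, and a sequence with dependencies of depth one is used
for that purpose in~\cite{CGL}. Probabilistic treatments of sequences such as
the one in~(ii) are due to Shen (as reported in~\cite{BCH18}) and to
Aistleitner, Becher, and Carton~\cite{ABC19}. Paying a factor of the number of
states for each block is a standard finite-state device; see~\cite{DLLM04}.

Sections~\ref{sec:prelim} and~\ref{sec:gamblers} recall the definitions, and
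Section~\ref{sec:hierarchy} contains the entire proof of the hierarchy theorem.
As in~\cite{HLLL}, the separating sequence is the image of an arbitrary
Martin-L\"of random sequence under an explicit map, and its $h$-head
predimension is $1$. The gap we prove for it is $(h+1)^{-2}$, which is smaller
than the gap $1/p_{h+1}$ obtained in~\cite{HLLL}, where $p_i$ is the $i$th
prime. Section~\ref{sec:ext} shows that our argument also yields that larger
gap, for the very sequences of~\cite{HLLL}, and that it covers the adaptive
gamblers of~\cite{CGLL}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Sequences and Intervals}
Let $\C=\{0,1\}^\omega$. The bits of $S\in\C$ are $S[0],S[1],\ldots$, and
$S[i..j]$ abbreviates $S[i]\cdots S[j]$. An \emph{interval of width at most
$\ell$} is a set of consecutive natural numbers, any two of which differ by at
most $\ell$. A set $D\subseteq\N$ has \emph{density $1$} if it omits only $o(N)$
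of the numbers below $N$. Probabilities refer to a sequence $R\in\C$ of
independent uniform bits.

\paragraph{Martin-L\"of Randomness}
Almost every sequence is Martin-L\"of random. Besides this, we use only
Solovay's effective form of the Borel--Cantelli lemma
(see~\cite[Section~6.2]{DH10}): \emph{if $A_1,A_2,\ldots$ is a computable
sequence of clopen subsets of $\C$ with $\sum_k\Pr[A_k]<\infty$, then each
Martin-L\"of random sequence lies in only finitely many $A_k$.}

\section{Multi-Head Finite-State Gamblers and Predimensions}\label{sec:gamblers}

We recall the model of~\cite{HLLL} over the binary alphabet, where the hierarchy
theorem is proved.

\begin{definition}
An \emph{$h$-head finite-state gambler} (\emph{$h$-FSG}) $G$ consists of finite
sets $T$ and $Q$, an initial state $(t_0,q_0)\in T\times Q$, an initial capital
$c_0$, functions
\[\delta_T:T\to T,\qquad \mu:T\to\{0,1\}^{h-1},\qquad
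\delta_Q:Q\times\{0,1\}^h\to Q,\]
and a rational probability distribution $\beta(q)$ on $\{0,1\}$, the \emph{bet},
for each $q\in Q$.
\end{definition}

At time $n$, the \emph{leading head} is at position $\pi_h(n)=n$. Each
\emph{trailing head} $i\in\{1,\ldots,h-1\}$ starts at $\pi_i(0)=0$, and on input
$S$ the gambler evolves by
\[t_{n+1}=\delta_T(t_n),\quad \pi_i(n+1)=\pi_i(n)+\mu(t_n)_i,\quad
q_{n+1}=\delta_Q\big(q_n,S[\pi_1(n)],\ldots,S[\pi_h(n)]\big).\]
Thus the head positions do not depend on $S$, and no head passes the leading
head. At time $n$ the capital is multiplied by the \emph{factor}
$2\beta(q_n)(S[n])\in[0,2]$, so after $N$ steps it is
\[d_G(S[0..N-1])=c_0\prod_{n<N}2\beta(q_n)(S[n]).\]
The \emph{$s$-gale} of $G$ is $d_G^{(s)}(w)=2^{(s-1)|w|}d_G(w)$.

\begin{definition}
The \emph{$h$-head finite-state predimension} of $S$ is
\[\dimFS{(h)}(S)=\inf\Big\{s\ge0\;\Big|\;
\limsup_{N\to\infty}d_G^{(s)}(S[0..N-1])=\infty\text{ for some $h$-FSG }G\Big\}.\]
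Replacing $\limsup$ by $\liminf$ defines the \emph{strong predimension}
$\DimFS{(h)}(S)$.
\end{definition}

A gambler that bets evenly keeps its capital, so
\begin{equation}\label{eq:order}
\dimFS{(h)}(S)\le\DimFS{(h)}(S)\le1.
\end{equation}

\section{A Hierarchy of Predimensions}\label{sec:hierarchy}

\begin{theorem}[Huang, Li, Lutz, and Lutz~\cite{HLLL}]\label{thm:main}
Let $h\ge1$. Some $Y\in\C$ satisfies both
\[\dimFS{(h+1)}(Y)<\dimFS{(h)}(Y)\quad\text{and}\quad
\DimFS{(h+1)}(Y)<\DimFS{(h)}(Y).\]
\end{theorem}

Fix $h$ and write $H=h+1$. For each positive integer $m\equiv1\pmod H$, call
\[P_m=\{m,2m,\ldots,Hm\}\]
a \emph{group}. The groups are pairwise disjoint: since $im\equiv i\pmod H$, the
number $im$ determines $i\in\{1,\ldots,H\}$, and hence $m$.

\begin{definition}
For $S\in\C$, the sequence $E_H(S)$ is obtained from $S$ by overwriting the last
bit of every group $P_m$ with the parity of the others:
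\[E_H(S)[Hm]=S[m]\oplus S[2m]\oplus\cdots\oplus S[hm].\]
\end{definition}

For $h=2$, for instance, the groups are $\{1,2,3\}$, $\{4,8,12\}$,
$\{7,14,21\}$, and so on, and the bits at $3,12,21,\ldots$ are overwritten. We
first check that $h+1$ heads can exploit this pattern.

\begin{lemma}\label{lem:upper}
Every $S\in\C$ satisfies $\DimFS{(h+1)}(E_H(S))\le1-H^{-2}$.
\end{lemma}
\begin{proof}
For $1\le i\le h$, put trailing head $i$ at position $\lceil in/H\rceil$ at time
$n$. This position starts at $0$, and its increments lie in $\{0,1\}$ and depend
only on $n\bmod H$, so $T=\Z/H\Z$ implements the schedule. At time $Hm-1$, the
trailing heads are at $m,2m,\ldots,hm$.

Let the $Q$-state store the time modulo $H^2$ and the parity of the bits just
read by the trailing heads. At times $n\equiv H\pmod{H^2}$, which are exactly the
overwritten positions, the gambler stakes everything on the stored parity and
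doubles its capital. At other times it bets evenly. Starting from $c_0=1$, it has
at least $2^{\lfloor N/H^2\rfloor}$ after $N$ steps, so its $s$-gale tends to
infinity for every $s>1-H^{-2}$.
\end{proof}

The lower bound has two steps. Lemma~\ref{lem:hidden} shows that $h$ short
intervals reveal nothing about a bit lying in one of them, and
Lemma~\ref{lem:lower} shows that this property defeats every $h$-FSG.

\begin{definition}
Let $F:\C\to\C$ be a total computable map, and let $Y=F(R)$ with $R$ uniformly
random. We say that $F$ \emph{hides} the position $n$ if, whenever $W\ni n$ is a
union of $h$ intervals of width at most $2\sqrt n$, the bit $Y[n]$ is uniform and
independent of the tuple $(Y[j])_{j\in W\setminus\{n\}}$.
\end{definition}

\begin{lemma}\label{lem:hidden}
$E_H$ hides every position $n>4H^2$.
\end{lemma}
\begin{proof}
Let $W$ be as in the definition. Flipping a fixed set of bits of $R$ preserves
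its distribution, so it suffices to find such a flip that changes $Y[n]$ and no
other bit of $Y$ in $W$.

If $n$ lies in no group, flip $R[n]$. If $n\in P_m$, then $m\ge n/H>2\sqrt n$, so
each of the $h$ intervals contains at most one of the $h+1$ members of $P_m$.
Choose $n'\in P_m\setminus W$, and flip $R[n]$ and $R[n']$. Whether or not one of
these positions is $Hm$, this changes exactly the bits $Y[n]$ and $Y[n']$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $F$ hides every position in a decidable set $D$ of density $1$, then
$\dimFS{(h)}(F(R))=1$ for every Martin-L\"of random $R$.
\end{lemma}
\begin{proof}
Fix an $h$-FSG $G$, and divide time into the \emph{blocks}
$B_k=\{k^2,\ldots,k^2+2k\}$ for $k\in\N$. Let $W_k\supseteq B_k$ be the set of
positions visited by the $h$ heads during $B_k$. This set does not depend on the
input. It is a union of $h$ intervals of width at most $2k$, and $2k\le2\sqrt n$
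for all $n\in B_k$.

First let $R$ be uniformly random and $Y=F(R)$. For each fixed $q\in Q$, restart
$G$ on $Y$ at time $k^2$ in state $(t_{k^2},q)$, with the heads in their usual
places. Let $f_n$ be the factor of this run at time $n$, and put
\[X_{k,q}=\prod_{n\in B_k\cap D}f_n.\]
For $n\in B_k$, the bet on $Y[n]$ and all earlier factors of this run are
determined by the bits $Y[j]$ with $j\in W_k$ and $j<n$. If $n\in D$, then $Y[n]$
is uniform given those bits, so $f_n$ has conditional expectation $1$. Removing
the factors one at a time, from last to first, gives $\mathbb{E}[X_{k,q}]=1$. By
Markov's inequality, for $k\ge1$ the event
\[A_k=\{R\mid X_{k,q}>k^2\text{ for some }q\in Q\}\]
has probability at most $|Q|/k^2$. These events form a computable sequence of
clopen sets, because $X_{k,q}$ is a rational number computed from finitely many
bits of $F(R)$.

Now let $R$ be Martin-L\"of random. By Borel--Cantelli, there is a $k_0\ge1$ such
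that $R\notin A_k$ for all $k\ge k_0$. On each block, the true run of $G$
coincides with one of the restarted runs. So for $k\ge k_0$, its factors in
$B_k\cap D$ have product at most $k^2$.

Given $N$, let $K=\lfloor\sqrt N\rfloor$. The first $N$ steps consist of
$B_0,\ldots,B_{K-1}$ and at most $2K$ further steps. Bound by $2$ each factor
from the first $k_0$ blocks, from those further steps, or from outside $D$. There
are $o(N)$ such factors, so
\[d_G(Y[0..N-1])\le 2^{o(N)}\,(K!)^2\le 2^{o(N)}N^{\sqrt N}=2^{o(N)}.\]
Hence $d_G^{(s)}(Y[0..N-1])\to0$ for every $s<1$. As $G$ was arbitrary,
$\dimFS{(h)}(Y)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y=E_H(R)$ for any Martin-L\"of random $R$. The three lemmas, with
$D=\{n\mid n>4H^2\}$, together with~\eqref{eq:order}, give
\[\dimFS{(h+1)}(Y)\le\DimFS{(h+1)}(Y)\le1-H^{-2}<1
=\dimFS{(h)}(Y)=\DimFS{(h)}(Y).\qedhere\]
\end{proof}

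Computability served only to identify which sequences $R$ work. Apart from the
initial capital there are countably many gamblers, so the classical
Borel--Cantelli lemma already shows that almost every $R$ works, which is enough
for Theorem~\ref{thm:main}.

\section{The Original Sequences and Adaptive Heads}\label{sec:ext}

The proof of the hierarchy theorem is complete. We now show that the same method
gives the more specific conclusions of~\cite{HLLL} and~\cite{CGLL}.

Write $p=p_{h+1}$. The map $F_{h+1}$ of~\cite{HLLL} sends $S$ to the sequence $Y$
with $Y[0]=S[0]$ and
\[Y[pa+r]=S[(p-1)a+r]\quad(a\ge0,\ 0<r<p),\qquad
Y[pa]=\bigoplus_{i=1}^hY[p_ia]\quad(a\ge1).\]
Although its constraints overlap, this map still hides a set of positions of
density $1$.

\begin{theorem}[\cite{HLLL}]\label{thm:primes}
If $R$ is Martin-L\"of random and $Y=F_{h+1}(R)$, then
\[\DimFS{(h+1)}(Y)\le1-\frac1{p_{h+1}}\quad\text{and}\quad\dimFS{(h)}(Y)=1.\]
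\end{theorem}

An \emph{adaptive} $h$-FSG~\cite{CGLL} has a single finite state set $Q$ and a
transition function $Q\times\{0,1\}^h\to Q\times\{0,1\}^{h-1}$, whose second
component says which trailing heads advance. Its bets and capital are defined as
before. Since we never needed to know where the heads were, allowing adaptivity
only enlarges a union bound.

\begin{theorem}[\cite{CGLL}, for $F_{h+1}$]\label{thm:adaptive}
If $R$ is Martin-L\"of random, then $E_{h+1}(R)$ and $F_{h+1}(R)$ have $h$-head
predimension $1$ even when adaptive gamblers are allowed.
\end{theorem}

Both theorems are proved in Appendix~\ref{app:ext}.

\section{Conclusion}

The hierarchy rests on the fact that $h$ short intervals cannot cover $h+1$
widely spaced points. Finiteness of the state set entered the lower bound only
through a count of the ways in which a gambler can begin a block. To show that a
further family of sequences has $h$-head predimension $1$, it is therefore enough
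to check the independence property in Lemma~\ref{lem:lower}, which makes no
reference to gamblers. For both families considered here, the gaps proved tend to
$0$ as $h$ grows, and we have not tried to determine the largest possible gap.

\appendix
\section{Appendix: Proofs from Section~\ref{sec:ext}}\label{app:ext}

The following lemma takes the place of the disjointness of the groups. Its proof
is the familiar observation that extreme terms of a product of polynomials cannot
cancel, which is used in a similar way to study mixing in Ledrappier-type
systems; see~\cite{EW03}.

\begin{lemma}\label{lem:hwise}
Let $Y=F_{h+1}(R)$ with $R$ uniformly random. If $J$ is a set of at most $h$
positive integers, then the bits $Y[j]$ for $j\in J$ are independent and uniform.
\end{lemma}
\begin{proof}
Choose $N$ with $J\subseteq\{1,\ldots,N\}$, and let $V\subseteq\F_2^N$ be the
solution space of the equations
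\begin{equation}\label{eq:checks}
y[p_1a]+\cdots+y[p_{h+1}a]=0\qquad(1\le a\le N/p).
\end{equation}
The coordinates not divisible by $p$ freely parametrize $V$, and in $Y$ they hold
distinct bits of $R$. So $Y[1..N]$ is uniform on $V$, and it suffices to show that
the projection $V\to\F_2^J$ is onto.

If it is not, then some nonzero linear form in the coordinates $J$ vanishes on
$V$. This form is the sum of the left sides of~\eqref{eq:checks} over a nonempty
set $A$ of values of $a$. For each $i\le h+1$, choose $a_i\in A$ in which the
exponent of $p_i$ is largest. We cannot have $p_ia_i=p_ja$ with $a\in A$ and
$j\ne i$, because $p_i$ would then have a larger exponent in $a$ than in $a_i$.
Hence the $h+1$ coordinates $p_ia_i$ are distinct, and each occurs exactly once in
the sum. They all belong to $J$, contradicting $|J|\le h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
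For the upper bound, proceed as in Lemma~\ref{lem:upper} with trailing head $i$ at
$\lceil p_in/p\rceil$. At time $pa-1$ this head reads $Y[p_ia]$, so the gambler can
double its capital at every positive multiple of $p$ and bet evenly elsewhere.

For the lower bound, let $c(n)$ be the largest divisor of $n\ge1$ that is coprime to
$p_1\cdots p_{h+1}$, and sort the positions into classes by the value of $c$, as
in~\cite{ABC19}. Put $0$ in a class of its own. The recursion defining $F_{h+1}$
never leaves a class, so different classes depend on disjoint sets of bits of $R$.
For uniformly random $R$, the classes are therefore mutually independent.

Let $D=\{n\ge1\mid c(n)>2\sqrt n\}$. Suppose that $n\in D$ and that $W\ni n$ is a
union of $h$ intervals of width at most $2\sqrt n$. All members of the class of $n$
are multiples of $c(n)$, so $W$ contains at most $h$ of them. By
Lemma~\ref{lem:hwise} and the independence of the classes, $F_{h+1}$ hides $n$.

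A positive integer $n<N$ outside $D$ is determined by $c(n)\le2\sqrt N$ and by the
exponents of $p_1,\ldots,p_{h+1}$ in $n$. There are thus at most
$2\sqrt N(1+\log_2N)^{h+1}=o(N)$ such integers. So $D$ is a decidable set of
density $1$, and Lemma~\ref{lem:lower} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
Both maps satisfy the hypothesis of Lemma~\ref{lem:lower}, so it suffices to extend
that lemma to an adaptive $h$-FSG $G$. Restart $G$ at time $k^2$ from each fixed
configuration
\[\gamma=(q,x_1,\ldots,x_{h-1})\in Q\times\{0,\ldots,k^2\}^{h-1},\]
where $x_i$ is the position of trailing head $i$. During $B_k$, no head of this run
passes the leading head, and all heads stay in the set
\[W_{k,\gamma}=B_k\cup\bigcup_{i=1}^{h-1}\{x_i,\ldots,x_i+2k\},\]
a union of $h$ intervals of width at most $2k$ that does not depend on the input.
Exactly as before, the product $X_{k,\gamma}$ of the run's factors in $B_k\cap D$ has
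expectation $1$. Let $A_k$ be the event that $X_{k,\gamma}>k^{2h}$ for some
$\gamma$. Then
\[\Pr[A_k]\le|Q|(k^2+1)^{h-1}k^{-2h}=O(k^{-2}).\]
The rest of the proof of Lemma~\ref{lem:lower} applies with $(K!)^{2h}$ in place of
$(K!)^2$, and $(K!)^{2h}\le N^{h\sqrt N}=2^{o(N)}$.
\end{proof}

\end{document}
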